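# Full counting statistics in the Dirac theory with an arbitrary junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the charge transferred between two independently thermalized halves of the $(d+1)$-dimensional Dirac theory, joined through a slab that carries an arbitrary bounded potential. We prove that the cumulant generating function of the two-time measurement equals its Levitov–Lesovik value up to an error of order $D+M\log t$, where $D$ is the number of states in the junction and $M$ the number of channels. The bound is uniform in the scatterer, in the temperatures, and in the delay before the first measurement. It holds for a general class of free-fermion junctions, within which both terms are optimal. Since the error is proportional to the contact area, the limits of long time and infinite area commute. For stationary random potentials we obtain a deterministic density of transmission eigenvalues and a large deviation principle for almost every sample. The clean case reproduces Yoshimura's formula, and we settle the two extensions conjectured with it.

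## 1 Introduction

When two reservoirs are put in contact, the charge that passes between them is a random variable, and its distribution contains far more information than the mean current. For free fermions, the long-time statistics is given by the formula of Levitov and Lesovik [1] in terms of transmission probabilities. Yoshimura [2] obtained such a formula for the $(3+1)$-dimensional Dirac theory in the partitioning protocol. His computation concerns a perfectly transparent contact and uses translation invariance along it. He conjectured a formula for a contact with an impurity, and also that the massless theory in $d$ spatial dimensions has no cumulants beyond order $d+1$.

Let us recall what is known about the formula itself. The finite-time generating function is a determinant [3, 4]. Its long-time limit has been obtained by scattering theory for a fixed scatterer with finitely many leads [5, 6]. For measurements made in the steady state, it was derived in the resonant-level model [7]. Finite-time corrections have been computed in one-dimensional settings, where Fermi edges give logarithms and bound states give persistent oscillations [8, 9, 10]. To our knowledge, none of these works gives an error bound that is uniform in the scatterer. Such a bound is what higher dimensions require. A rough contact mixes a number of channels proportional to its area, and it can have arbitrarily narrow resonances, so results for a fixed scatterer do not control the infinite-area limit. Work on disordered conductors [11, 12] takes the long-time formula as its starting point.

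In this paper we prove a finite-time Levitov–Lesovik formula with an optimal uniform error (Theorem 1). It applies to the continuum Dirac theory with any bounded potential at the junction, and it covers measurements begun at the quench as well as in the steady state. We then deduce a large deviation principle for an infinite random junction, at any strength of the disorder (Theorem 2). The impurity formula conjectured in [2] turns out to be incorrect, and the truncation of the cumulants holds precisely for odd $d$.

Several ingredients are borrowed. We use the arrival-time representation of Lax and Phillips [13] and a splitting into incoming and outgoing states in the manner of Enss [14]. We write the lead correlation functions as superpositions of decaying exponentials, as in pseudomode constructions [15, 16]. The last step is a Szegő-type comparison, as in [17, 18]. The new observation is that the response of the junction to each exponential is bounded by the lead alone. This gives trace-norm estimates that need no information about resonances or bound states.

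## 2 The model and its channels

### 2.1 The Dirac model with a junction

Let $d\ge2$, and let the transverse directions form a torus of side $L$. The one-particle Hamiltonian acts on $N$-component spinors as
$$h=-i\vec\alpha\cdot\vec\nabla+m\gamma^0+V(x),\qquad m\ge0. \tag{1}$$
Here $V$ is a bounded measurable Hermitian matrix that vanishes outside the slab $0\le x^1\le w$. The setting of [2] corresponds to $V=0$ and $w=0$.

Before the quench, the half-spaces $x^1<0$ and $x^1>w$ are closed by MIT bag walls and have Hamiltonians $h_{\rm L}$ and $h_{\rm R}$. The initial state is the gauge-invariant Gaussian state with one-particle density matrix
$$n=n_{\rm L}(h_{\rm L})\oplus n_{\rm slab}\oplus n_{\rm R}(h_{\rm R}),\qquad n_{\rm L,R}(E)=\frac1{e^{\beta_{\rm L,R}(E-\mu_{\rm L,R})}+1}. \tag{2}$$
We allow $0<\beta_{\rm L,R}\le\infty$ and any $0\le n_{\rm slab}\le1$. Antiparticles are holes at negative energy.

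The charge of a sharply bounded region has ultraviolet-divergent fluctuations, so the detector must have a finite bandwidth. We measure the charge carried by the modes of $h_{\rm R}$ with energy in $J=[-\Lambda,\Lambda]$, where $\Lambda\ge\max(m,\|V\|_\infty,1/L)$. No cutoff is imposed on the dynamics, and $\Lambda$ is sent to infinity in Section 3.4.

### 2.2 Channel representation

Our argument uses only a few properties of this model. By a *junction* we mean a self-adjoint operator $h$ on a Hilbert space containing a channel space $\mathcal K=L^2(\mathbb R,dE;\mathbb C^M)$, subject to two conditions. We write $h_0$ for multiplication by $E$ on $\mathcal K$.

**(A)** There are real form factors $\phi_c$, one for each channel $c$, such that
$$hf=h_0f+\sum_{c=1}^Mu_c\langle\phi_c,f\rangle \tag{3}$$
for $f$ in the domain of $h_0$. The $u_c$ may be generalized vectors, such as delta functions. We only require that $(i-h)^{-1}u_c$ be normalizable, and (3) is understood after applying the resolvent.

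**(B)** Each $\phi_c$ is supported on at most two bands in $[-2\Lambda,2\Lambda]$. Consider the square in the complex plane that has a band as its diagonal. Then $\phi_c$ is analytic inside the square and continuous up to its boundary, except possibly at the two band edges. If $z$ and a real $E$ lie in the half of the square nearest to an edge $E_*$, then
$$|z-E_*|^{1/2}|\phi_c(z)|^2\le K\,|E-E_*|^{1/2}|\phi_c(E)|^2\quad\text{whenever }|z-E_*|\le4|E-E_*|. \tag{4}$$

Condition (B) allows any threshold law $\phi_c^2\sim|E-E_*|^{a}$ with $a\ge-1/2$. The modes of $\mathcal K$ outside the bands decouple. They are added for convenience and carry no current.

Each channel belongs to the left or to the right, and $P_{\rm R}$ denotes the projection on the right channels. The state $n$ acts on $\mathcal K$ as multiplication by $n_{\rm L}(E)$ or $n_{\rm R}(E)$, and is arbitrary on $\mathcal K^\perp$. With $\chi=1_J(h_0)$, the measured one-particle charge is $P=P_{\rm R}\chi$. The number of junction states in the detector band is
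$$D=\big\|(1-1_{\mathcal K})\,1_J(h)\big\|_1, \tag{5}$$
where $\|\cdot\|_1$ is the trace norm. We assume that $D$ is finite.

For a tight-binding sample attached to $M$ semi-infinite chains, $D$ is at most the number of sites of the sample, whatever its Hamiltonian. For the Dirac model we take as channels the modes of $h_{\rm L,R}$ with $|E|\le2\Lambda$. Appendices A and B show that (A) and (B) hold with an absolute constant $K$, and that
$$M\le C(\Lambda L)^{d-1},\qquad D\le C(\Lambda L)^{d-1}(1+\Lambda w), \tag{6}$$
with $C$ depending only on $d$ and $N$.

Set $U_r=e^{-irh}$ and $U^0_r=e^{-irh_0}$. For $f\in\mathcal K$, let $\hat f(y)=(2\pi)^{-1/2}\int e^{-iEy}f(E)\,dE$. Free evolution replaces $\hat f(y)$ by $\hat f(y+r)$, so $y$ is the time of arrival at the junction. We denote by $\Pi_I$ the projection on $y\in I$, and put $\Pi=\Pi_{[0,t]}$ and $\Pi^\perp=1_{\mathcal K}-\Pi$. For a bounded, compactly supported matrix function $B(E)$,
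$$\operatorname{Tr}\Pi B\Pi=t\int\frac{dE}{2\pi}\operatorname{tr}B(E). \tag{7}$$

## 3 Charge fluctuations

### 3.1 Measurement statistics

The walls are removed at time $-\tau\le0$. The charge is measured at times $0$ and $t$, with outcomes $q_0$ and $q_t$, and we study $Z(s)=\langle e^{s(q_t-q_0)}\rangle$. The counting field of [2] is given by $s=i\lambda$.

The first measurement averages the state over the phase rotations $e^{i\gamma P}$. Klich's formula [3] then gives, as in [2, 7],
$$Z(s)=\int_0^{2\pi}\frac{d\gamma}{2\pi}\det\big[1+A_\gamma(\Theta_t-1)A_\gamma^*\big], \tag{8}$$
where
$$\Theta_t=e^{-sP/2}e^{sP_t}e^{-sP/2},\qquad P_t=U_{-t}PU_t,\qquad A_\gamma=n^{1/2}U_{-\tau}e^{-i\gamma P}.$$
For $\tau=0$ the determinant does not depend on $\gamma$. The steady-state protocol is the limit $\tau\to\infty$.

We shall see that $P_t-P$ is trace class, so (8) is a well-defined Fredholm determinant. The eigenspaces of $(P_t-P)^2$ with nonzero eigenvalue are finite-dimensional and invariant under both $P$ and $P_t$. Thus (8) is a limit of generating functions for finitely many modes, and it defines a probability distribution.

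### 3.2 One-particle estimates

In this section and the next, $C$ depends only on $K$ unless stated otherwise.

We start from a bound on the resolvent. For non-real $z$, let $\mathcal N_c(z)^2=\int\phi_c(E)^2|z-E|^{-2}dE$. Apply (3) to the vector $f=\phi_c/|z-E|^2$ in channel $c$. This gives
$$\mathcal N_c(z)^2\,(z-h)^{-1}u_c=(z-h)^{-1}(z-h_0)f-f.$$
Each term on the right has norm at most $\mathcal N_c(z)/|\operatorname{Im}z|$. Therefore
$$\|(z-h)^{-1}u_c\|\le\frac{2}{|\operatorname{Im}z|\,\mathcal N_c(z)}. \tag{9}$$
The right-hand side does not involve the scatterer.

We use (9) to show that incoming states have hardly felt the junction in the past, and that outgoing states will hardly feel it in the future.

**Lemma.** *For $0\le\tau<\infty$ and $0<t'\le\infty$,*
$$\big\|(U_\tau U^0_{-\tau}-1)\Pi_{[0,t']}\big\|_1+\big\|(U_{-\tau}U^0_\tau-1)\Pi_{[-t',0]}\big\|_1\le CM\log\big(2+\Lambda\min(\tau,t')\big). \tag{10}$$

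*Proof.* We treat the first term. The second is handled in the same way in the lower half-plane.

Let $\hat f$ have compact support in $[0,t']$. By Duhamel's formula,
$$(U_\tau U^0_{-\tau}-1)f=-i\sum_c\int_0^\tau dr\,U_ru_c\,\langle\phi_c,U^0_{-r}f\rangle .$$
In the scalar product we move the energy integral to the upper sides $\Gamma_c$ of the squares in (B). The corners do not contribute, since (4) gives $\phi_c(z)=O(|z-E_*|^{-1/4})$. We obtain
$$(U_\tau U^0_{-\tau}-1)f=\frac{-i}{\sqrt{2\pi}}\sum_c\int_{\Gamma_c}dz\,\phi_c(z)\,\xi_z(h)u_c\int_0^{t'}e^{izy}\hat f_c(y)\,dy, \tag{11}$$
where $\xi_z(\lambda)=\int_0^\tau e^{ir(z-\lambda)}dr$. This is an integral of rank-one operators.

Consider a side of length $\ell\le3\Lambda$ that starts at an edge $E_*$. Put
$$\rho=|z-E_*|=\sqrt2\operatorname{Im}z,\qquad \eta=\min\big(\ell,\max(\rho,1/\tau)\big)\ge\rho .$$
The $y$-integral in (11) is a functional of norm at most $\min(t',1/\rho)^{1/2}$. For real $\lambda$ we have $|\xi_z(\lambda)|\le\min(\tau,2/|z-\lambda|)$ and $|E_*+i\eta-\lambda|\le4|z-\lambda|+2/\tau$. Hence
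$$\|\xi_z(h)u_c\|\le10\,\|(E_*+i\eta-h)^{-1}u_c\|.$$
In $\mathcal N_c(E_*+i\eta)$, keep only the energies of the band with $\eta/4\le|E-E_*|\le\eta/2$. Then (4) gives
$$\mathcal N_c(E_*+i\eta)^2\ge\frac{(\rho/\eta)^{1/2}\,|\phi_c(z)|^2}{5K\eta}.$$
Together with (9), this yields $|\phi_c(z)|\,\|\xi_z(h)u_c\|\le C(\rho\eta)^{-1/4}$. The side therefore contributes at most
$$C\int_0^\ell d\rho\,(\rho\eta)^{-1/4}\min(t',1/\rho)^{1/2}$$
to the trace norm. Using $\eta\ge\rho$ bounds this by $C\log(2+\Lambda t')$. Using instead $\min(t',1/\rho)\le1/\rho$, and splitting the integral at $\min(\ell,1/\tau)$, bounds it by $C\log(2+\Lambda\tau)$. There are at most $4M$ sides. ∎

For finite $t'$, the integral (11) converges as $\tau\to\infty$ by dominated convergence. Free translates of these windows span a dense subspace of $\mathcal K$. Hence the Møller operators
$$\Omega_\mp=\operatorname*{s-lim}_{\tau\to\infty}U_{\pm\tau}U^0_{\mp\tau}$$
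exist. They are isometries on $\mathcal K$ and intertwine $h_0$ with $h$. The operator $S=\Omega_+^*\Omega_-$ commutes with $h_0$, so it is multiplication by a matrix $S(E)$ with $\|S(E)\|\le1$. This is the scattering matrix.

We also need a standard commutator estimate (compare [17]). If $f(E)$ is a diagonal matrix supported in $J$, then
$$\|[f,\Pi]\|_1\le C\log(2+\Lambda t)\sum_c\operatorname{Var}(f_c), \tag{12}$$
where Var is the total variation on $\mathbb R$. By superposition, it suffices to consider the indicator function of an interval, whose kernel is $\int e^{iE(y'-y)}dE/2\pi$. In each block of the commutator, $y'-y$ has a fixed sign. Moving the integral to two sides of a square gives rank-one operators of norm at most $\rho^{-1/2}\min(t,1/\rho)^{1/2}$. Integration over $\rho$ gives (12).

We now put
$$\mathcal E=D+M\log(2+\Lambda t)$$
and write $X\approx X'$ when $\|X-X'\|_1\le C\mathcal E$.

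**Proposition.** *$S(E)$ is unitary for almost every $E\in J$, and $[S\chi,\Pi]\approx0$. For $f$ as in (12),*
$$U_{-t}fU_t-f\approx\Pi\,(S^*fS-f)\,\Pi, \tag{13}$$
*where the constant also depends on $\max_c\operatorname{Var}(f_c)$.*

*Proof.* Let $Y=U_{-t}U^0_t$, an isometry on $\mathcal K$. The Lemma implies
$$Y\Pi^\perp\approx\Pi^\perp,\qquad\Omega_-\Pi\approx\Pi,\qquad\Omega_+\Pi\approx Y\Pi. \tag{14}$$
For the first relation, apply (10) with $\tau=t$ and $t'=\infty$ to $(Y-1)\Pi_{(-\infty,0]}$ and to
$$(Y-1)\Pi_{[t,\infty)}=U_{-t}(1-U_tU^0_{-t})\Pi_{[0,\infty)}U_t^0 .$$
For the other two, let $\tau\to\infty$ in (10) with $t'=t$, and use $\Omega_+\Pi=U_{-t}\Omega_+\Pi_{[-t,0]}U^0_t$.

Consider $\Psi=Y\Pi\chi$. By (12) and (14),
$$\Psi\approx\Omega_+\chi\Pi=1_J(h)\,\Omega_+\Pi,$$
so $(1-1_{\mathcal K})\Psi\approx0$ by the definition of $D$. Moreover, $\Pi^\perp\Psi\approx(Y\Pi^\perp)^*Y\Pi\chi=0$. Thus $\Psi\approx\Pi\Psi\approx\Omega_-\Pi\Psi$. Applying $\Omega_-^*$, we find
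$$S^*\chi\Pi=\Omega_-^*\Omega_+\chi\Pi\approx\Omega_-^*\Psi\approx\Pi\Psi\approx\Psi. \tag{15}$$

Computing $\Psi^*\Psi$ in two ways gives $\Pi\chi(1-SS^*)\Pi\approx0$. By (7), $t\int_J\operatorname{tr}(1-SS^*)\,dE$ grows at most logarithmically in $t$. The integrand is nonnegative, so $S$ is unitary on $J$.

Equation (15) also gives $\Pi^\perp S^*\chi\Pi\approx0$. The pair $(-h,-h_0)$ satisfies the same assumptions, with $\Omega_+$ and $\Omega_-$ exchanged. Hence the same relation holds for $S$ and the window $[-t,0]$. Since $S\chi$ commutes with $U^0_r$, the window can be translated back to $[0,t]$. These two relations give $[S\chi,\Pi]\approx0$.

Finally, (14) and (15) give $Y\chi\approx\Pi S^*\chi+\Pi^\perp\chi$. Insert this into $U_{-t}fU_t=(Y\chi)f(Y\chi)^*$. As $f$ and $S\chi$ commute with $\Pi$ up to $\approx$, the cross terms can be dropped and $\Pi^\perp f\Pi^\perp\approx f-\Pi f\Pi$. This proves (13). ∎

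### 3.3 Levitov–Lesovik formula at finite time

Let $T_j(E)$ be the transmission eigenvalues, that is, the squared singular values of $P_{\rm R}S(E)(1-P_{\rm R})$. Define
$$\omega(E,s)=n_{\rm L}(1-n_{\rm R})(e^s-1)+n_{\rm R}(1-n_{\rm L})(e^{-s}-1)$$
and
$$F(s)=\int_J\frac{dE}{2\pi}\sum_j\log\big[1+T_j(E)\,\omega(E,s)\big]. \tag{16}$$

**Theorem 1.** *For every junction satisfying (A) and (B), all $t>0$, all $\tau\ge0$ and all real $s$,*
$$\big|\log Z(s)-tF(s)\big|\le C|s|e^{2|s|}\,\big[D+M\log(2+\Lambda t)\big], \tag{17}$$
*where $C$ depends only on $K$. For $\tau=0$ the bound also holds for complex $|s|\le1/2$. In that case the $l$-th cumulant differs from $tF^{(l)}(0)$ by at most $C\,2^l\,l!\,\mathcal E$.*

*Proof.* Let $s$ be real, or complex with $|s|\le1/2$, and put $\zeta=e^{|s|}-1$. We have
$$\Theta_t-1=(e^s-1)\,e^{-sP/2}(P_t-P)\,e^{-sP/2}.$$
Define $\Theta(E)$ by the same expression with $S^*PS$ in place of $P_t$. Both operators lie within $\zeta$ of the identity in norm. For real $s$, both are bounded below by $e^{-|s|}$. These two properties pass to $1+A(\Theta-1)A^*$ for any contraction $A$, and to convex combinations.

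If $b$ and $b'$ have these properties, the identity
$$\log b-\log b'=\int_0^\infty(b+u)^{-1}(b-b')(b'+u)^{-1}du$$
gives
$$\|\log b-\log b'\|_1\le3e^{|s|}\|b-b'\|_1. \tag{18}$$

We apply (13) with $f=P$. By (10), $n^{1/2}U_{-\tau}\Pi\approx U^0_{-\tau}n^{1/2}\Pi$, uniformly in $\tau$. By (12), $\Pi$ commutes with $\chi$, $P$ and $n^{1/2}\chi$ up to $\approx$. This is uniform in the temperatures, because Fermi functions are monotone. Since $\Theta-1$ is supported in $J$, it follows that
$$\big\|A_\gamma(\Theta_t-1)A_\gamma^*-U^0_{-\tau}\Pi(b-1)\Pi U^0_\tau\big\|_1\le C\zeta\mathcal E,$$
where
$$b(E)=1+n^{1/2}e^{-i\gamma P}\big(\Theta(E)-1\big)e^{i\gamma P}n^{1/2}.$$
By (18), the logarithm of the determinant in (8) equals $\operatorname{Tr}\log[1+\Pi(b-1)\Pi]$ up to $C\zeta e^{|s|}\mathcal E$.

Next let $b'=\Pi b\Pi+\Pi^\perp b\Pi^\perp$. The Proposition and (12) give $\|b-b'\|_1\le\|[b,\Pi]\|_1\le C\zeta\mathcal E$. Using (18) again and then (7),
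$$\operatorname{Tr}\log[1+\Pi(b-1)\Pi]=\operatorname{Tr}\Pi(\log b')\Pi=t\int_J\frac{dE}{2\pi}\operatorname{tr}\log b(E)+O(\zeta e^{|s|}\mathcal E).$$

It remains to evaluate $\det b(E)=\det(1-n+ne^{-sP}S^*e^{sP}S)$, which is independent of $\gamma$. This is the usual computation [1]. The projections $P_{\rm R}$ and $S^*P_{\rm R}S$ split into blocks of size at most two, and a left–right pair of modes with transmission $T$ contributes
$$(1-n_{\rm L})(1-n_{\rm R})+n_{\rm L}n_{\rm R}+n_{\rm L}(1-n_{\rm R})(1-T+Te^s)+n_{\rm R}(1-n_{\rm L})(1-T+Te^{-s})=1+T\omega.$$
Fully reflected modes contribute 1.

Thus the logarithm of each determinant in (8) satisfies (17). For real $s$ the determinants are positive, so the bound survives the average over $\gamma$. For $\tau=0$ there is no average, and Cauchy's estimate gives the statement about cumulants. ∎

A few remarks follow. Since (17) is uniform in $\tau$, it holds for every limit point as $\tau\to\infty$. The state itself need not converge, and bound states can affect only the error term.

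Neither term of the error can be reduced in general:

- For a domain wall in the uniform chain, $D=0$ and $F$ is linear in $s$, while the variance grows as $(2\pi^2)^{-1}\log t$ [19]. Taking independent copies shows that $M\log t$ is needed.
- Fill the first $D$ sites of a half-infinite chain and regard the rest as an empty lead, so that $F=0$. The lattice propagator decays as $t^{-1/3}$, so all but $O(1)$ of the $D$ particles have entered the lead at $t=D^3$. Hence the term $D$ is needed.

For the Dirac model, (6) turns Theorem 1 into
$$\left|\frac{\log Z(s)}{tL^{d-1}}-\frac{F(s)}{L^{d-1}}\right|\le C|s|e^{2|s|}\,\frac{\Lambda^{d-1}\big[\Lambda w+\log(2+\Lambda t)\big]}{t}, \tag{19}$$
with $C$ depending only on $d$ and $N$. The right-hand side does not depend on $L$, so the restriction $t\ll L$ of [2] is unnecessary. The $T_j(E)$ are here the usual transmission eigenvalues of (1). They do not depend on $\Lambda$ or on the walls, which only change phases in $S$.

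### 3.4 Random junctions and large deviations

Let $w>0$, and let $V$ be a uniformly bounded random potential in the infinite slab, stationary and ergodic under transverse translations by $\mathbb Z^{d-1}$. For integer $L$ we restrict it to a box of side $L$. The transmission eigenvalues of the open channels define a measure on $\mathbb R\times[0,1]$,
$$d\nu_L(E,T)=\frac1{L^{d-1}}\frac{dE}{2\pi}\sum_j\delta\big(T-T_j(E)\big)\,dT. \tag{20}$$

**Theorem 2.** *There is a non-random measure $\nu$ such that the following holds for almost every $V$. The measures $\nu_L$ converge vaguely to $\nu$. If $t,L,\Lambda\to\infty$ with $\Lambda^d/t\to0$, and $\tau$ is arbitrary, then for every real $s$,*
$$\frac{\log Z(s)}{tL^{d-1}}\longrightarrow\mathcal F(s)=\int d\nu(E,T)\,\log\big[1+T\,\omega(E,s)\big]. \tag{21}$$
*The current density $(q_t-q_0)/(tL^{d-1})$ obeys a large deviation principle with speed $tL^{d-1}$ and rate function $I(j)=\sup_s[sj-\mathcal F(s)]$.*

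*Proof.* The convergence of $\nu_L$ is proved in Appendix C. The energy marginal of $\nu_L$ counts open channels, so its density is at most $C(1+|E|)^{d-1}$. The integrand in (21) is bounded and decays exponentially in $|E|$. It is continuous, except at $E=\mu_{\rm L,R}$ when a temperature vanishes. Hence $F(s)/L^{d-1}\to\mathcal F(s)$.

The right-hand side of (19) tends to zero when $\Lambda^d/t\to0$, which proves (21). The function $\mathcal F$ is finite and differentiable on the whole real line, so the Gärtner–Ellis theorem [20] gives the large deviation principle. ∎

For $\tau=0$ the convergence is uniform in the complex disc $|s|\le1/2$. Every scaled cumulant is therefore self-averaging. When $\beta_{\rm L}=\beta_{\rm R}=\beta<\infty$, the form of $\omega$ gives the fluctuation relation $\mathcal F(s)=\mathcal F(-s-\beta(\mu_{\rm L}-\mu_{\rm R}))$, without any assumption of time-reversal symmetry.

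### 3.5 Planar barriers and the extended fluctuation relation

If $V$ depends only on $x^1$, the transverse momentum $k$ is conserved and (20) is a Riemann sum. For any $w\ge0$, the limit of (19) is then
$$\mathcal F(s)=\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\int_{|E|>\sqrt{m^2+k^2}}\frac{dE}{2\pi}\sum_{j=1}^{N/2}\log\big[1+T_j(E,k)\,\omega(E,s)\big]. \tag{22}$$
For $V=0$ all $T_j$ equal 1. Taking $d=3$ and $N=4$, and writing the negative energies in terms of antiparticles, we recover the main formula of [2].

In the rest of this section both temperatures are positive. The impurity formula conjectured in [2] is a sum of left and right contributions in which $n$ is replaced by $Tn$. However,
$$[1+Tn_{\rm L}(e^s-1)][1+Tn_{\rm R}(e^{-s}-1)]=1+T\omega+4T(1-T)\,n_{\rm L}n_{\rm R}\sinh^2(s/2),$$
and the same identity holds for antiparticles. The conjectured expression therefore exceeds (22) for $s\neq0$ whenever transmission is partial.

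The extended fluctuation relation [21] expresses $\mathcal F(s)$ as an integral of the mean current $\int d\nu\,T(n_{\rm L}-n_{\rm R})$, with $\beta_{\rm L}\mu_{\rm L}$ and $\beta_{\rm R}\mu_{\rm R}$ shifted by $z$ and $-z$, over $z$ from $0$ to $s$. This integral equals $\int d\nu\,T\log(1+\omega)$. By strict concavity of the logarithm it is a lower bound for (21). It equals $\mathcal F(s)$ for all $s$ if and only if $T\in\{0,1\}$ for $\nu$-almost every mode.

Finally, for $V=0$ and $m=0$ the integrals in (22) give
$$\mathcal F(s)=c_d\,\frac{p_d(\beta_{\rm L}\mu_{\rm L}+s)-p_d(\beta_{\rm L}\mu_{\rm L})}{\beta_{\rm L}^d}+c_d\,\frac{p_d(\beta_{\rm R}\mu_{\rm R}-s)-p_d(\beta_{\rm R}\mu_{\rm R})}{\beta_{\rm R}^d}.$$
Here $p_d(y)=-\mathrm{Li}_{d+1}(-e^y)-\mathrm{Li}_{d+1}(-e^{-y})$, and $c_d=\frac N2(d-1)!\,v_{d-1}/(2\pi)^d$, with $v_{d-1}$ the volume of the unit ball in $\mathbb R^{d-1}$.

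The $(d+1)$-th derivative of $p_d$ is $1$ for odd $d$ and $\tanh(y/2)$ for even $d$. For odd $d$, the cumulants thus stop at order $d+1$, as conjectured. For even $d$, the function $\mathcal F^{(d+1)}$ is bounded and strictly increasing. Then $\mathcal F$ is analytic but not a polynomial, and infinitely many cumulants are nonzero. This includes the case $d=2$ of graphene.

## 4 Discussion and conclusion

We have shown that the Levitov–Lesovik formula holds at finite time, with an error fixed by the number of junction states and the number of channels. This uniformity made it possible to treat an infinite junction without translation symmetry in the continuum Dirac theory.

The bound also indicates how long one must count. If the conductance per unit area of a thick slab decreases as $1/w$, the main term dominates once $t\gg w^2$, which is the scaling of the Thouless time.

Some questions remain. The detector bandwidth is removed together with the long-time limit, not at fixed $t$. For $\tau>0$ we control the generating function only for real $s$. We have shown that $\nu$ exists, but have not computed it for a random potential. Interactions are beyond our method, which relies on the determinant (8).

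## A Channels of the Dirac model

Choose a basis in which $\alpha^1=\sigma_y\otimes1$ and $\gamma^0=\sigma_x\otimes1$. The matrix $\sum_{j\ge2}\alpha^jk_j$ anticommutes with both, so it equals $\sigma_z\otimes\Delta_k$ with $\Delta_k^2=k^2$. Fix $k$ and one of the $N/2$ eigenvectors of $\Delta_k$, with eigenvalue $\kappa=\pm|k|$. On two-component functions $(A,B)$ of $x=x^1-w>0$, the operator $h_{\rm R}$ reduces to
$$\begin{pmatrix}\kappa&-\partial_x+m\\ \partial_x+m&-\kappa\end{pmatrix},\qquad A(0)=0 .$$
There are no bound states. The generalized eigenfunctions have $A\propto\sin px$ and $(E+\kappa)B=(\partial_x+m)A$, where $p^2=E^2-m_c^2$ and $m_c^2=m^2+k^2$. When they are normalized to $\delta(E-E')$, the boundary value $\phi_c(E)=B(0)$ satisfies
$$\phi_c(E)^2=\frac{\sqrt{E^2-m_c^2}}{\pi|E+\kappa|}. \tag{23}$$
The left half is the mirror image, with $A$ and $B$ exchanged and $\kappa$ replaced by $-\kappa$.

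We keep the channels with $m_c<2\Lambda$ and the bands $\pm[m_c,2\Lambda]$. This gives the bound on $M$ in (6).

A function in the domain of $h_{\rm R}$, extended by zero, jumps at the wall. Applying $h$ to it produces the extra term $-B(0)\delta(x)$ in the first component. This is (3). The vector $u_c$ lies in the Sobolev space $H^{-1}$, the dual of the domain of $h$, so (A) holds.

To check (B), consider the positive band; the negative one is similar. In the half-square at $E_*=m_c$ we have $|\arg(z-m_c)|\le\pi/4$. With $\rho=|z-m_c|$, the quantity $\rho^{1/2}|\phi_c(z)|^2$ is therefore comparable, within absolute constants, to
$$\frac{\rho\,(\rho+2m_c)^{1/2}}{\rho+m_c+\kappa}.$$
Since $|\kappa|\le m_c$, this function is increasing, and it grows by at most a factor 8 when $\rho$ is multiplied by 4. In the half-square at $E_*=2\Lambda$, each of $|z\pm m_c|$ and $|z+\kappa|$ varies by at most a factor 2. In both cases (4) holds with an absolute constant.

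## B Number of states in the junction

We use units with $\Lambda=1$, so that $m\le1$, $\|V\|_\infty\le1$ and $L\ge1$. Let $G=(h-i)^{-1}$, and let $G_0$ be the same resolvent for $V=0$. We first show that for every unit cube $Q$,
$$\|1_QG^{d+1}\|_1\le C. \tag{24}$$

Choose Lipschitz cutoffs $\theta_0,\dots,\theta_{d+1}$ supported near $Q$, with $\theta_0=1$ on $Q$ and $\theta_{j+1}=1$ on the support of $\theta_j$. The Kato–Seiler–Simon inequality [22] bounds the Schatten norm $\|\theta_jG_0\|_{d+1}$ by a constant, because $(1+p^2)^{-(d+1)/2}$ is integrable in $d$ dimensions. Commuting $\theta_j$ with the free Dirac operator gives
$$\theta_jG^l=\theta_{j+1}G_0\Big[\theta_j\,\theta_{j+1}G^{l-1}-(\theta_jV+i\vec\alpha\cdot\vec\nabla\theta_j)\,\theta_{j+1}G^{l-1}G\Big].$$
By Hölder's inequality and induction on $l$, we get $\|\theta_{d+1-l}G^l\|_{(d+1)/l}\le C$. The case $l=d+1$ is (24).

Let $h_{\rm B}=h_{\rm L}\oplus h_{\rm R}$, and extend functions of $h_{\rm B}$ by zero on the slab. Let $\Sigma_r$ be the region $-|r|\le x^1\le w+|r|$. For smooth $g$ supported in $[-2,2]$,
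$$\|1_{\Sigma_r}g(h)\|_1+\|1_{\Sigma_r}g(h_{\rm B})\|_1\le C_gL^{d-1}(1+w+|r|). \tag{25}$$
For $h$, this follows by summing (24) over cubes. For $h_{\rm B}$, a function in channel $c$ with $|E|\le2$ obeys $-f''=(h_{\rm B}^2-m_c^2)f$, so $\|f''\|\le4\|f\|$. The embedding of $H^2$ into $L^2$ on a unit interval is trace class, and we sum over intervals and channels.

Now let $g$ be supported in $(-2,2)$, and take a smooth $g_*$ supported there with $gg_*=g$. Then
$$g(h)-g(h_{\rm B})=[g(h)-g(h_{\rm B})]\,g_*(h)+g(h_{\rm B})\,[g_*(h)-g_*(h_{\rm B})].$$
Each bracket is an integral of $e^{-irh}-e^{-irh_{\rm B}}$ against a rapidly decreasing function of $r$. By finite propagation speed, this difference is unchanged when multiplied by $1_{\Sigma_r}$ on either side. Hence (25) gives
$$\|g(h)-g(h_{\rm B})\|_1\le C_gL^{d-1}(1+w). \tag{26}$$

If $g=1$ on $J$, then
$$(1-1_{\mathcal K})1_J(h)=(1-1_{\mathcal K})\,[g(h)-g(h_{\rm B})]\,1_J(h).$$
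This proves the bound on $D$ in (6).

## C Self-averaging

Fix a real, smooth, compactly supported function $g$ and an integer $l\ge1$. Take $\Lambda$ large enough that $J$ contains the support of $g$. Constants may now depend on $g$, $l$, $w$ and $\Lambda$, but not on $L$ or on the sample.

Let $\vartheta(x^1)$ be a smooth step that rises from 0 to 1 inside the slab. Then $g(h_{\rm B})\vartheta g(h_{\rm B})=g(h_{\rm R})^2$. By (26), and by (13) with $f=g^2P_{\rm R}$, the operator
$$B_t=g(h)\,(U_{-t}\vartheta U_t-\vartheta)\,g(h)$$
differs from $\Pi g^2(S^*P_{\rm R}S-P_{\rm R})\Pi$ by at most $CL^{d-1}\log(2+t)$ in trace norm.

The nonzero eigenvalues of $S^*P_{\rm R}S-P_{\rm R}$ are $\pm\sqrt{T_j}$. Commuting $\Pi$ through the factors and using (7), we obtain
$$\left|\frac{\operatorname{Tr}B_t^{2l}}{2tL^{d-1}}-\int g(E)^{4l}\,T^l\,d\nu_L\right|\le C\,\frac{\log(2+t)}t. \tag{27}$$

We next show that, at fixed $t$, the first term has a non-random limit as $L\to\infty$. With the current $\mathcal J=i[h,\vartheta]=\alpha^1\vartheta'$, we have
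$$B_t=\int_0^tg(h)U_{-r}\mathcal JU_rg(h)\,dr.$$
Thus $\operatorname{Tr}B_t^{2l}$ is an integral over $[0,t]^{2l}$ of traces
$$\operatorname{Tr}\big[\mathcal Jg_1(h)\,\mathcal Jg_2(h)\cdots\mathcal Jg_{2l}(h)\big],$$
where each $g_i(E)$ has the form $g(E)^2e^{irE}$ with $|r|\le t$.

By (24), any function $u$ satisfies
$$\|\mathcal Ju(h)\|_1\le CL^{d-1}\sup_E|(E-i)^{d+1}u(E)|.$$
Convolve each $g_i$ with a Schwartz approximate identity whose Fourier transform has compact support. This changes the trace per unit area by an arbitrarily small amount, uniformly in $L$ and $V$.

After this replacement, split the first factor $\mathcal J$ over the transverse unit cells. By finite propagation speed and (24), each cell contributes a bounded function of $V$ that depends only on a fixed neighbourhood of the cell. This function is the same for all cells and all $L$, up to translation, except for $O(L^{d-2})$ cells near the edge of the box. The ergodic theorem for $\mathbb Z^{d-1}$ then gives almost sure convergence to a non-random limit. The same therefore holds for $L^{1-d}\operatorname{Tr}B_t^{2l}$.

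Letting $L\to\infty$ and then $t\to\infty$ through the integers in (27), we find that $\int g^{4l}T^l\,d\nu_L$ converges almost surely to a non-random limit. The energy marginal of $\nu_L$ is deterministic and converges as a Riemann sum, which covers the power $T^0$. For a suitable countable family of $g$, linear combinations of these test functions uniformly approximate every continuous, compactly supported function of $(E,T)$, with supports in a fixed compact set. Since the $\nu_L$ have locally bounded mass, they converge vaguely to a non-random measure $\nu$.
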